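\documentclass[11pt]{article}

\usepackage{latexsym, amssymb, amsmath, amsfonts}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}

\title{\sc Entropy rigidity in finite volume:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small{\bf Abstract}}
We give a short proof of a theorem of Peign\'e and Sambusetti: the geodesic flow
of a finite volume $n$-manifold with curvature $-b^2\leq K\leq -1$ has topological
entropy at least $n-1$, with equality exactly when the manifold is hyperbolic.
The proof averages the Jacobian of the exponential map over the geodesic segments
with both ends in a large compact set. It needs no measure at infinity and no
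information on the cusps, and it shows that the critical exponent is at least the
curvature integral of Osserman and Sarnak.
\bigskip

\section{Introduction}

Among closed $n$-manifolds with curvature at most $-1$, the hyperbolic ones are
precisely those whose geodesic flow has the least possible entropy, namely $n-1$.
This can be read off from an estimate of Osserman and Sarnak \cite{OS}. Other
proofs come from the work of Knieper (see the account in \cite[\S1]{PS}), of
Courtois \cite{Co} and, for convex cocompact groups, of Bonk and Kleiner \cite{BK}.
The extension to finite volume is the main result of Peign\'e and Sambusetti
\cite[Theorem 1.2]{PS}, and our purpose is to prove it more simply.

\begin{theorem}[Peign\'e--Sambusetti]\label{rigidity}
Suppose that $\bar X$ is a complete Riemannian manifold of dimension $n\geq 2$ and
of finite volume, with $-b^2\leq K_{\bar X}\leq -1$. Then
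$Ent_{top}(\bar X)\geq n-1$, with equality if and only if $\bar X$ has constant
curvature $-1$.
\end{theorem}

Write $\bar X=\Gamma\backslash X$, where $X$ is the universal covering, and fix
$x\in X$. The orbital function and the {\em critical exponent} of $\Gamma$ are
$$
N_\Gamma(R)=\#\{\gamma\in\Gamma \mid d(x,\gamma x)\leq R\},
\qquad
\delta_\Gamma=\limsup_{R\to\infty}\frac1R\ln N_\Gamma(R).
$$
Exactly as in \cite{PS}, the topological entropy enters only through the theorem
of Otal and Peign\'e \cite{OP} (see also \cite{Ca}): {\em if $X$ is complete and
simply connected, with pinched negative curvature, and $\Gamma$ is a discrete,
torsion-free, non-elementary\footnote{This is automatic in finite volume. By
Poincar\'e recurrence, almost every geodesic ray of $X$ ends in the limit set of
$\Gamma$, which is therefore infinite.} group of isometries of $X$, then}
\begin{equation}\label{otalpeigne}
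Ent_{top}(\Gamma\backslash X)=\delta_\Gamma .
\end{equation}
The problem is thus to count orbit points.

For a vector $v$ of the unit tangent bundle $U\bar X$, let ${\cal R}_v$ be the
curvature operator on $v^\perp$. It is symmetric, and for a unit vector $w\perp v$
the number $\langle{\cal R}_vw,w\rangle$ is the curvature of the plane spanned by
$v$ and $w$. In nonpositive curvature we may define the continuous function
$$
\rho(v)=\tr\sqrt{-{\cal R}_v}.
$$
If $K_{\bar X}\leq-1$ then $\rho\geq n-1$, and $\rho\equiv n-1$ only in constant
curvature $-1$. Theorem \ref{rigidity} will therefore follow from the next
inequality, in which $m$ is the Liouville probability measure on $U\bar X$.

\begin{theorem}\label{inequality}
If $\bar X=\Gamma\backslash X$ is complete, has finite volume and satisfies
$-b^2\leq K_{\bar X}\leq 0$, then
$$
\delta_\Gamma\geq\int_{U\bar X}\rho\,dm .
$$
\end{theorem}

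The proof of Theorem \ref{rigidity} in \cite{PS} applies the degree formula to a
barycenter map in the style of Besson, Courtois and Gallot \cite{BCG}. Most of the
work goes into showing that this map is properly homotopic to the identity. That
step relies on Bowditch's description of the ends, on the growth of the parabolic
subgroups, and on estimates of the Patterson--Sullivan measure seen from inside a
cusp. None of these tools appears below. We use polar coordinates, the Jacobi
equation, the invariance of $m$ under the geodesic flow, and Jensen's inequality.

The ingredients are classical. For closed manifolds, Osserman and Sarnak \cite{OS}
proved that $\int\rho\,dm$ is a lower bound for the entropy of $m$ in negative
curvature, and Ballmann and Wojtkowski \cite{BW} extended this to nonpositive
curvature. Lemma \ref{jacobian} is a finite-time form of their computation; related
pointwise bounds are due to Kloeckner and Kuperberg \cite{KK}. The arguments of
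\cite{OS, BW} reach the entropy through Pesin's formula. One could follow them in
finite volume by means of Riquelme's version of that formula \cite{Ri}, but it
assumes bounded derivatives of the curvature, which Theorem \ref{rigidity} does not.
We count geodesic arcs instead, by integrating the Jacobian of the exponential map,
as Berger and Bott \cite{BB} and Ma\~n\'e \cite{Ma} did on closed manifolds. For
other uses of Liouville averages to estimate volume growth, see \cite{FM} and, in
finite volume, \cite[\S7]{Fo}.

Integrating the Jacobian over all of $U\bar X$ would only estimate the volume of
balls in $X$, which can grow at a rate strictly larger than $\delta_\Gamma$
\cite{DPPS}. The point of this note is to integrate only over the segments whose
{\em two endpoints} lie in a large compact set. These are controlled by $N_\Gamma$,
wherever they travel in between. Since $m$ is invariant, they make up almost all of
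the measure, uniformly in their length.

For the statements about $\delta_\Gamma$, even the lower curvature bound is
superfluous. We check this in the Appendix, which is not needed for the two theorems.
\vspace{4mm}

{\small
{\sc Notations}.\\
Manifolds are connected, $B(y,R)$ is the closed ball of $X$ with center $y$ and
radius $R$, and $(\phi_t)$ is the geodesic flow on $U\bar X$. We have
$dm=dv\,d\bar y/(\omega\vol\bar X)$, where $d\bar y$ is the Riemannian measure,
$dv$ is the round measure on the sphere $U_{\bar y}\bar X$, and
$\omega=\vol\mathbb S^{n-1}$. By Liouville's theorem, $m$ is $\phi_t$-invariant.
The notation $f\succ g$ means that $f(R)\geq c\,g(R)$ for some $c>0$ and all
large $R$.\par}

\section{Polar coordinates in nonpositive curvature}

In this section and the next, $\bar X$ satisfies the assumptions of Theorem
\ref{inequality}, with $b>0$.

Given $v\in U\bar X$, identify the spaces $(\phi_tv)^\perp$ with $\mathbb R^{n-1}$
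by a parallel orthonormal frame. Set $S(t)=\sqrt{-{\cal R}_{\phi_tv}}$, and let
$A(t)$ be the matrix solution of the Jacobi equation
$$
A''=S^2A,\qquad A(0)=0,\qquad A'(0)=I .
$$
Put $J(v,t)=\det A(t)$. If $y\in X$ lies above $\bar y\in\bar X$, we identify $U_yX$
with $U_{\bar y}\bar X$. The map $\exp_y$ is a diffeomorphism, and in the polar
coordinates $(v,t)\mapsto\exp_y(tv)$ the volume element of $X$ is $J(v,t)\,dv\,dt$.
For $t>0$, the symmetric matrix $H(t)=A'(t)A(t)^{-1}$ is the shape operator of the
sphere of radius $t$ about $y$. The standard comparison theorems
\cite[\S6.4]{Pe} give
\begin{equation}\label{comparison}
J(v,t)\geq t^{n-1},\qquad \frac1t\,I\leq H(t)\leq b\coth(bt)\,I ,
\end{equation}
where the two lower bounds use only $K_{\bar X}\leq0$.

\subsection{Growth of the Jacobian}

\begin{lemma}\label{jacobian}
Let $C=\frac{n-1}{2}\ln(b\coth b)$. For all $v\in U\bar X$ and $t\geq1$,
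$$
\ln J(v,t)\geq\int_1^t\rho(\phi_sv)\,ds-C .
$$
\end{lemma}

{\bf Proof.}
By (\ref{comparison}), $H$ is positive definite, so for $t>0$ we may set
$$
f=\ln\det A+\ln\det A'=2\ln J+\ln\det H .
$$
At a given time, choose an orthonormal basis $(e_i)$ with $He_i=h_ie_i$. Since
$A''(A')^{-1}=S^2H^{-1}$ and $h_i>0$, we obtain
$$
f'=\tr H+\tr(S^2H^{-1})
=\sum_i\Bigl(h_i+\frac{\|Se_i\|^2}{h_i}\Bigr)
\geq2\sum_i\|Se_i\|\geq2\tr S .
$$
Hence $f(t)-f(1)\geq2\int_1^t\rho(\phi_sv)\,ds$ for $t\geq1$. Finally,
(\ref{comparison}) gives $f(1)\geq0$ and $f(t)\leq2\ln J(v,t)+2C$.\qed

\subsection{Growth of the orbit}

Given $D>0$, let $B=B(x,D)$, let $\bar B$ be its projection to $\bar X$, and let
$W\subset U\bar X$ be the compact set of unit vectors based in $\bar B$. Then
$$
W_t=W\cap\phi_{-t}W
$$
is the set of initial vectors of the geodesic segments of length $t$ which begin and
end in $\bar B$.

\begin{lemma}\label{counting}
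For every $R>0$,
$$
\int_0^R\!\!\int_{W_t}J(v,t)\,dm(v)\,dt\leq\frac{\vol B}{\omega}\,N_\Gamma(R+2D).
$$
\end{lemma}

{\bf Proof.}
Let $\bar y\in\bar B$, and choose a lift $y\in B$. A vector $v\in U_{\bar y}\bar X$
belongs to $W_t$ if and only if $\exp_y(tv)\in\Gamma B$. Moreover, a translate
$\gamma B$ can meet $B(y,R)$ only if $d(x,\gamma x)\leq R+2D$. In polar coordinates
at $y$, we thus find
$$
\int_0^R\!\!\int_{W_t\cap U_{\bar y}\bar X}J(v,t)\,dv\,dt
=\vol\bigl(B(y,R)\cap\Gamma B\bigr)\leq N_\Gamma(R+2D)\,\vol B .
$$
Now integrate over $\bar y\in\bar B$ and divide by $\omega\vol\bar X$.\qed

\section{Entropy rigidity}

It remains to bound from below the integral in Lemma \ref{counting}. Put
$\alpha=\int\rho\,dm$ and $L=(n-1)b$, so that $0\leq\rho\leq L$. Fix
$0<\varepsilon\leq\frac12$. As $\bar X$ has finite volume, we can choose $D$ so
large that $m(W)\geq1-\varepsilon/2$.

\begin{proposition}\label{average}
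With this choice of $D$, for every $t\geq1$,
$$
\int_{W_t}J(v,t)\,dm(v)\geq\frac12\,e^{(\alpha-L\varepsilon)(t-1)-C}.
$$
\end{proposition}

We first deduce the two theorems.
\vspace{3mm}

{\bf Proof of Theorem \ref{inequality}.}\\
Integrate Proposition \ref{average} over $t\in[R-1,R]$, for $R\geq2$. By Lemma
\ref{counting},
$$
N_\Gamma(R+2D)\succ e^{(\alpha-L\varepsilon)R}.
$$
So $\delta_\Gamma\geq\alpha-L\varepsilon$, and $\varepsilon$ is arbitrarily
small.\qed
\vspace{3mm}

{\bf Proof of Theorem \ref{rigidity}.}\\
Since $K_{\bar X}\leq-1$, the $n-1$ eigenvalues of $\sqrt{-{\cal R}_v}$ are all at
least $1$. By (\ref{otalpeigne}) and Theorem \ref{inequality},
$$
Ent_{top}(\bar X)=\delta_\Gamma\geq\int_{U\bar X}\rho\,dm\geq n-1 .
$$
If $Ent_{top}(\bar X)=n-1$, then $\rho\equiv n-1$, because $\rho$ is continuous and
$m$ has full support. All the eigenvalues are then equal to $1$, for every $v$;
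that is, $K_{\bar X}\equiv-1$.

Conversely, let $X=\mathbb H^n$, and take $r>0$ such that the balls $B(\gamma x,r)$,
$\gamma\in\Gamma$, are pairwise disjoint. Then
$$
e^{(n-1)R}\succ\vol B(x,R+r)\geq N_\Gamma(R)\,\vol B(x,r),
$$
so $\delta_\Gamma\leq n-1$ and equality holds.\qed
\vspace{3mm}

{\bf Proof of Proposition \ref{average}.}\\
The invariance of $m$ gives $m(\phi_{-t}W)=m(W)$, hence
$m(W_t)\geq1-\varepsilon\geq\frac12$. It also gives
$\int\rho\circ\phi_s\,dm=\alpha$ for every $s$. Let $m_t$ be the restriction of $m$
to $W_t$, normalized to have mass $1$. As $0\leq\rho\leq L$, we have for every $s$
$$
\int\rho\circ\phi_s\,dm_t\geq\int_{W_t}\rho\circ\phi_s\,dm\geq\alpha-L\varepsilon .
$$
Jensen's inequality, Lemma \ref{jacobian} and Fubini's theorem now yield
\begin{align*}
\ln\int J(v,t)\,dm_t(v)&\geq\int\ln J(v,t)\,dm_t(v)\\
&\geq\int_1^t\Bigl(\int\rho\circ\phi_s\,dm_t\Bigr)ds-C
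\;\geq\;(\alpha-L\varepsilon)(t-1)-C .
\end{align*}
To conclude, exponentiate and multiply by $m(W_t)\geq\frac12$.\qed

\section{Appendix}

We show here that the same argument needs no lower bound on the curvature.

\begin{proposition}
Let $\bar X=\Gamma\backslash X$ be complete and of finite volume, with
$K_{\bar X}\leq0$. Then $\delta_\Gamma\geq\int\rho\,dm$ in $[0,+\infty]$. If
$K_{\bar X}\leq-1$, then $\delta_\Gamma\geq n-1$, with equality if and only if
$\bar X$ is hyperbolic.
\end{proposition}

{\bf Proof.}
The lower curvature bound served only to bound $\rho$, and to bound $H$ at the final
time $t$ in Lemma \ref{jacobian}. For the first point, fix any $L>0$ and replace
$\rho$ by $\rho_L=\min(\rho,L)$. For the second, choose $\varepsilon$ and $D$ as
before, and then $b$ such that $K_{\bar X}\geq-b^2$ on the closed $1$-neighbourhood
of $\bar B$, which is compact.

Let $t\geq1$, $v\in W_t$, and let $e\in\mathbb R^{n-1}$ be a unit vector. The Jacobi
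field $Y(s)=A(s)A(t)^{-1}e$ minimizes the nonnegative index form
$Q(Z)=\int_0^t(\|Z'\|^2+\|SZ\|^2)\,ds$ among piecewise smooth fields with $Z(0)=0$
and $Z(t)=e$. Take $Z(s)=\max(s-t+1,0)\,e$. The segment ends in $\bar B$, so
$\|S\|\leq b$ on $[t-1,t]$, and
$$
\langle H(t)e,e\rangle=Q(Y)\leq Q(Z)\leq1+b^2 .
$$
Thus Lemma \ref{jacobian} holds for $v\in W_t$ with $C=\frac{n-1}{2}\ln(1+b^2)$, and
a fortiori with $\rho_L$ in place of $\rho$. These are the only vectors to which it
was applied, and $C$ does not depend on $t$. The proofs of Proposition \ref{average}
and Theorem \ref{inequality} therefore give
$\delta_\Gamma\geq\int\rho_L\,dm-L\varepsilon$. Let $\varepsilon\to0$, and then
$L\to\infty$. The last assertion follows as in the proof of Theorem
\ref{rigidity}.\qed

\end{document}
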